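\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mar}{mar}

\title[Sharp thresholds for the planted partition SDP]{The planted partition SDP has a sharp threshold for polynomially many communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

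\begin{document}

\begin{abstract}
In the planted partition model, $n$ vertices are divided into $k$ communities of size $m$, and edges appear with probability $p$ inside communities and $q\le 1/2$ between them. The standard semidefinite relaxation is said to be exact if the planted partition is its only optimum. The sharp threshold for exactness was known for at most logarithmically many communities. We determine it for polynomially many communities, in sparse and dense graphs, apart from some boundary scalings. For $\log n\ll k\le n^{1/2-\eps}$ and $nq\gg\log^2 n$, it is $m(p-q)=2\sqrt{nq(1-q)}$. For $k\ge n^{1/2+\eps}$, the constant $2$ is replaced by a staircase $\frac12,1,\frac{1+\sqrt7}{3},\sqrt2,\dots$, whose steps solve an extremal problem of Rogosinski and Szeg\H{o}.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf The planted partition model and exact recovery}
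Let $V=V_1\cup\dots\cup V_k$ be a partition of $n=km$ vertices into $k\ge2$ communities of size $m$. Join two vertices with probability $p$ if they lie in the same community and with probability $q<p$ otherwise, independently over all pairs, and let $A$ be the adjacency matrix. All parameters may depend on $n$, and we always assume $q\le1/2$. The maximum likelihood estimate of the partition is a balanced partition with the most internal edges. Its standard semidefinite relaxation \cite{ABKK,HWXext} is
\begin{equation}\label{eq:sdp}
\text{maximize }\ip AY\quad\text{subject to}\quad Y\succeq0,\quad Y_{uv}\ge0,\quad Y_{vv}=1,\quad Y\one=m\one .
\end{equation}
The planted partition corresponds to $Y^*=\sum_i\one_{V_i}\one_{V_i}^T$. We call \eqref{eq:sdp} \emph{exact} if $Y^*$ is its unique maximizer. Signal and noise are measured by
\[\Delta=m(p-q),\qquad \sigma=\sqrt{nq(1-q)}.\]

\paragraph{\bf The relaxation with many communities}
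For two communities and logarithmic degrees, Hajek, Wu, and Xu \cite{HWX} and Bandeira \cite{Ban} proved a conjecture of Abbe, Bandeira, and Hall \cite{ABH} that semidefinite programming attains the information-theoretic threshold. This was extended to fixed $k$ in \cite{HWXext}, and to $k=o(\log n)$ by Agarwal, Bandeira, Koiliaris, and Kolla \cite{ABKK}, who asked what happens when $k$ reaches $\log n$; see also \cite[Open Problem~9.2]{Ban42}. Recently, Guo, Fang, and Lu \cite{GFL} found the sharp boundary when $k$, $mp$, and $mq$ are all asymptotic to positive constant multiples of $\log m$. In that regime, exactness can be destroyed by rare vertices even when the bulk is spectrally stable.

For larger $k$, the results known to us leave a gap of at least a constant factor. Chen and Xu \cite{CX} showed that convex programming succeeds if $\Delta^2\ge C(mp\log n+\sigma^2)$. Hajek, Wu, and Xu \cite{HWXhid} proved necessary conditions, and deduced that the relaxation misses the information-theoretic threshold by an unbounded factor when $k\gg\log n$. These works leave the following general form of the question open.

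\begin{problem}\label{prob}
Determine the threshold for exactness of \eqref{eq:sdp}, with its sharp constant, when the number of communities and the degrees may grow polynomially in $n$.
\end{problem}

\paragraph{\bf Sharp thresholds}
The answer changes at $m=\sqrt n$. To describe it above this point, set
\[\chi=\frac{\Delta-\sqrt{(\Delta^2-4\sigma^2)_+}}2,\qquad
\Lambda(t)=\sup_{s\ge0}\Big\{-st-\log\E e^{-s(X-X')}\Big\},\]
where $X\sim\mathrm{Bin}(m,p)$ and $X'\sim\mathrm{Bin}(m,q)$ are independent. Note that $\chi\le\min\{\sigma,\Delta/2\}$.

\begin{theorem}\label{thm:large}
Fix $\eps>0$. Suppose that $m\ge n^{1/2+\eps}$, or that $m\ge n^\eps$ and $nq\le n^{o(1)}$.
\begin{enumerate}
\item[(a)] If $\Delta\ge(2+\eps)\sigma$ and $\Lambda(\chi)\ge(1+\eps)\log n$, then with high probability \eqref{eq:sdp} is exact.
\item[(b)] If $\Delta\le(2-\eps)\sigma$ or $\Lambda(\chi)\le(1-\eps)\log n$, then with high probability \eqref{eq:sdp} is not exact.
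\end{enumerate}
\end{theorem}

\begin{remark}
If $k\gg\log n$ and $nq\gg\log^2n$, the first condition in (a) implies the second, so the threshold is $\Delta=2\sigma$. If $k\sim\gamma\log n$ and $mq\gg\log n$, the critical value of $m(p-q)^2/(4q(1-q)\log n)$ is $(1+\gamma/4)^2$ for $\gamma\le4$, and $\gamma$ for $\gamma\ge4$. The theorem also covers the scalings treated in \cite{ABKK,GFL,HWXext}, for which we claim no novelty.
\end{remark}

Below $m=\sqrt n$, the constraints $Y_{uv}\ge0$ lower the threshold. Define the Chebyshev polynomials by $U_0=1$, $U_1=x$, and $U_{r+1}=xU_r-U_{r-1}$, and for $R\ge1$ let
\begin{equation}\label{eq:kappa}
\kappa_R=\max\Big\{c_1:\ 1+\sum_{r=1}^Rc_rU_r(x)\ge0\text{ for all }x\in[-2,2]\Big\}.
\end{equation}
With $x=2\cos\theta$, this is a problem on nonnegative sine polynomials solved by Rogosinski and Szeg\H{o} \cite{RS}. One has $\kappa_{2t}=2\cos\frac{\pi}{t+2}$, while $\kappa_{2t+1}$ is the largest zero of $(t+2)U_{t+2}+(t+3)U_{t+1}$; see Lemma~\ref{lem:extremal}. Thus
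\[\kappa_1=\tfrac12,\qquad\kappa_2=1,\qquad\kappa_3=\tfrac{1+\sqrt7}3,\qquad\kappa_4=\sqrt2,\qquad\kappa_R\to2.\]

\begin{theorem}\label{thm:small}
Fix $\eps>0$ and an integer $R\ge1$, and suppose that
\[n^{\eps}\sigma^R\le m\le n^{-\eps}\min\{\sigma^{R+1},\sqrt n\}.\]
\begin{enumerate}
\item[(a)] If $\Delta\ge(\kappa_R+\eps)\sigma$, then with high probability \eqref{eq:sdp} is exact.
\item[(b)] If $\Delta\le(\kappa_R-\eps)\sigma$, then with high probability \eqref{eq:sdp} is not exact.
\end{enumerate}
\end{theorem}

\begin{remark}
Here $\Delta=\sigma$ is the Kesten--Stigum bound. Chin, Mossel, Sohn, and Wein \cite{CMSW} showed that efficient algorithms can cross this bound when $k\gg\sqrt n$. By Theorem~\ref{thm:small}, the relaxation crosses it for $R=1$, meets it for $R=2$, and falls short of it for $R\ge3$.

If $n^\eps\le m\le n^{-\eps}\sigma$, exactness requires $p\to1$; see the remark at the end of the paper. Thus we answer Problem~\ref{prob} for all $m\ge n^\eps$ and $q\le1/2$, except on the boundaries $m=n^{1/2+o(1)}$ and $m=\sigma^{R+o(1)}$ between the regimes, which we do not treat.
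\end{remark}

\paragraph{\bf Defective expanders are recovered exactly}
Our approach comes from work of Jain, Mizgerd, and Sawhney \cite{JMS} on the Kuramoto model. To prove global synchronization at the connectivity hitting time, they allow an expander to contain a small set $B$ of vertices of atypical degree, provided that no two of these are adjacent or have a common neighbor. We use the same decomposition, with degrees replaced by margins.

\begin{definition}
Given a graph, a balanced partition, and numbers $p>q$, let $W=A-(p-q)Y^*-qJ+pI$. In the random model, $W=A-\E A$. Let $w(v,j)=(W\one_{V_j})_v$, and let $\bar w(i,j)$ be the average of $w(v,j)$ over $v\in V_i$. For $v\in V_i$ and $j\ne i$, the \emph{margin} of $v$ against $V_j$ is
\[\mar(v,j)=\Delta+w(v,i)-w(v,j)=e(v,V_i)-e(v,V_j)+p.\]
\end{definition}

\begin{theorem}\label{thm:det}
For every $\eps>0$ there is $\eta>0$ with the following property. Suppose that $(2+\eps)\sigma\le\Delta\le\sigma/\eps$, that $\|W\|\le(2+\eta)\sigma$, and that $|\bar w(i,j)|\le\eta\Delta$ for all $i,j$. Suppose that some $B\subseteq V$, with coordinate projection $P_B$, satisfies
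\begin{enumerate}
\item[(B1)] $|B\cap V_i|\le\eta m$ for all $i$,
\item[(B2)] all margins of vertices outside $B$ are at least $(1-\eta)\Delta$,
\item[(B3)] all margins of vertices in $B$ are at least $\chi+\eps\Delta$,
\item[(B4)] $\|P_BU_r(W/\sigma)P_B\|\le\eta$ for $1\le r\le1/\eta$.
\end{enumerate}
Then \eqref{eq:sdp} is exact.
\end{theorem}

The matrix $U_r(W/\sigma)$ is essentially a weighted count of nonbacktracking walks of length $r$. The cases $r=1,2$ of (B4) therefore play the role of the two separation conditions in \cite{JMS}. We need longer walks because our noise is of the same order as the signal. In the range of Theorem~\ref{thm:small} there are no defects, but the walk estimates that verify (B4) also produce the constants $\kappa_R$. Nonbacktracking polynomials have been used before to analyze semidefinite programs on graphs of bounded degree, notably in \cite{BKM,BMR}.

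\subsection{Notation}
We write $I$ for the identity, $J$ for the all-ones matrix, $\|\cdot\|$ for the spectral or Euclidean norm, and $\|M\|_{\max}$ for the largest absolute entry of $M$. The number of neighbors of $v$ in $S$ is $e(v,S)$. The $U_r$ are orthonormal for the semicircle law $\mu$ on $[-2,2]$, and $U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\dots+U_{i+j}$. A \emph{$\delta$-random set} contains each element independently with probability $\delta$. We abbreviate ``with probability tending to one'' to w.h.p., write $f\gtrsim g$ for $g=O(f)$, and put
\[\ell=\log n,\qquad a=mp,\qquad b=mq,\qquad\tau=\sqrt{(a+\ell)\ell},\qquad\rho=\max\{\Delta,\sigma\}.\]

\subsection{Organization}
Section~\ref{sec:det} contains the proof of Theorem~\ref{thm:det}. Section~\ref{sec:random} studies walks, defects, and margins in the random graph. Theorems~\ref{thm:large} and~\ref{thm:small} are deduced in Section~\ref{sec:main}.

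\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

\subsection{Proof strategy}
We compare each feasible $Y$ with $Y^*$ directly. Up to small errors, $Y$ can do better only if $W+D$ has an eigenvalue above $\Delta$, where the diagonal matrix $D$ records how far the margins fall below $\Delta$. By (B2), $D$ is essentially supported on $B$. By (B4), the resolvent of $W$ compressed to $B$ is nearly a scalar, so the defects together do no more harm than the worst one alone.

\subsection{A comparison inequality}
Let $\Pi=Y^*/m$ be the projection onto the span of the $\one_{V_i}$, and let $Q=I-\Pi$.

\begin{lemma}\label{lem:primal}
Let $D=\diag(D_v)\succeq0$ satisfy $\mar(v,j)\ge\Delta-D_v$ for all margins. Suppose that $\zeta$ bounds every $|\bar w(i,j)|$ and the average of $D_v$ over every community. If $Y\neq Y^*$ is feasible, then $Z=QYQ\succeq0$ satisfies $\tr Z>0$, $\sum_{u,v}|Z_{uv}|\le8m\tr Z$, and
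\[\ip A{Y-Y^*}\le\ip{W+D}Z-(\Delta-3\zeta)\tr Z.\]
\end{lemma}

\begin{proof}
Let $E=Y-Y^*$, so that $Z=QEQ$. The numbers $t(v,j)=(Y\one_{V_j})_v/m$ are nonnegative and sum to $1$ over $j$. For $v\in V_i$ put $s_v=1-t(v,i)$, and let $\bar s_i$ be the average of $s_v$ over $V_i$. Expanding $QYQ$ gives $Z_{vv}=2s_v-\bar s_i$, so $\tr Z=\sum_vs_v$. The entries of $Y$ lie in $[0,1]$, and hence $\sum|E_{uv}|=2m\tr Z$. Since the absolute row sums of $Q$ are at most $2$, the first two claims follow.

We have $\ip IE=\ip JE=0$ and $\ip{Y^*}E=-m\tr Z$. Also $E=Z+E\Pi+\Pi E-\Pi E\Pi$. Therefore
\[\ip AE=-\Delta\tr Z+\ip WZ+2\ip W{E\Pi}-\ip W{\Pi E\Pi}.\]
Here
\[\ip W{E\Pi}=\sum_i\sum_{v\in V_i}\sum_{j\ne i}t(v,j)\big(w(v,j)-w(v,i)\big)\le\sum_vs_vD_v.\]
The same formula with $\bar w(i,\cdot)$ in place of $w(v,\cdot)$ gives $\ip W{\Pi E\Pi}$, which is thus at most $2\zeta\tr Z$ in absolute value. Finally, $2s_v=Z_{vv}+\bar s_i$ yields $2\sum_vs_vD_v\le\ip DZ+\zeta\tr Z$.
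\end{proof}

\subsection{Exactness for defective expanders}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $g=\chi/\sigma\in[\eps,1)$. Then $\Delta/\sigma=g+1/g$ and $\Delta-\chi=\sigma/g$. The generating function
\[\sum_{r\ge0}g^{r+1}U_r(x)=\frac1{\Delta/\sigma-x}\]
converges uniformly for $|x|\le2+\eps/2$ and $2+\eps\le\Delta/\sigma\le1/\eps$. Let $z=(1-8\eta)\Delta$. For small $\eta$ we have $zI-W\succ0$. Truncating the series and using (B4), we obtain
\[\sigma\|P_B(zI-W)^{-1}P_B\|\le g+o_{\eta\to0}(1),\]
with an error depending only on $\eps$ and $\eta$. Let $y=(\sigma/g-\eps\Delta)_+$. For small $\eta$, it follows that $y\|P_B(zI-W)^{-1}P_B\|\le1$, which is equivalent to $W+yP_B\preceq zI$.

By (B1)--(B3), Lemma~\ref{lem:primal} applies with $D=\eta\Delta I+yP_B$ and $\zeta=2\eta\Delta$. For each feasible $Y\ne Y^*$ it gives
\[\ip A{Y-Y^*}\le(z+\eta\Delta-\Delta+6\eta\Delta)\tr Z<0.\qedhere\]
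\end{proof}

\section{Expansion properties of the random graph}\label{sec:random}

From now on $m\ge n^\eps$. It suffices to prove our theorems along a subsequence of any given sequence of parameters. We therefore assume that each ratio of parameters under consideration converges in $[0,\infty]$.

\subsection{Concentration tools}
We use three known inequalities.
\begin{enumerate}
\item[(T1)] (Bennett.) If $S$ is a sum of independent centered variables bounded by $1$, and $\operatorname{Var}S\le s$, then $\PP[|S|\ge t]\le2\exp(-\frac t2\log(1+t/s))$.
\item[(T2)] (\cite[Section~4]{LvHY}.) Let $M$ be a symmetric $n\times n$ matrix whose entries are centered, bounded by $1$, and independent up to symmetry. If the variances in each row sum to at most $s^2$, then $\PP[\|M\|\ge(2+\delta)s+t]\le n\exp(-c_\delta t^2)$ for all $\delta,t>0$.
\item[(T3)] (Matrix Chernoff \cite[Theorem~1.1]{Tro}.) Let $M_i\succeq0$ be independent matrices of dimension at most $n$, with $\|M_i\|\le K$ and $\|\sum\E M_i\|\le n^{-c}K$. Then $\PP[\|\sum M_i\|\ge LK]\le n(en^{-c}/L)^L$ for $L\ge1$. This is at most $n^{-3}$ for a suitable constant $L=L(c)$.
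\end{enumerate}
Write $W_{ij}$ for the $V_i\times V_j$ block of $W$. By (T1) and (T2), w.h.p., for all $v,i,j$,
\begin{equation}\label{eq:basic}
\begin{gathered}
w(v,j)=O(\tau),\qquad\bar w(i,j)=o(\tau),\\
\|W_{ij}\|=O(\sqrt{a+\ell})=o(\tau),\qquad\|W\|\le(2+o(1))\sigma+o(\tau).
\end{gathered}
\end{equation}
In particular, replacing a bounded number of blocks in each block row by fresh centered $\mathrm{Bernoulli}(q)$ blocks, symmetrically, changes $W$ by $o(\tau)$ in norm w.h.p. We call this \emph{resampling} those blocks.

\subsection{Nonbacktracking walks}
In this subsection $\sigma\gtrsim\ell$, and we write $\sigma=n^{\beta+o(1)}$. Let $H$ be the centered adjacency matrix of $G(n,q)$ and put $h=H/\sigma$. By (T2), $\|h\|\le2+o(1)$ w.h.p. A walk $x_0,\dots,x_r$ in the complete graph is \emph{nonbacktracking} if $x_{j+1}\ne x_{j-1}$ for all $j$, and its \emph{weight} is $\prod_jh_{x_{j-1}x_j}$. Let $(N_r)_{uv}$ be the total weight of the nonbacktracking walks of length $r$ from $u$ to $v$. Let $(A_r)_{uv}$ be the number of these walks that lie in $G(n,q)$. Set $N_0=A_0=I$. The relation to Chebyshev polynomials below is well known; see, e.g., \cite{Sod}.

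\begin{lemma}\label{lem:walks}
Fix $r\ge1$, $\delta>0$, and a polynomial $f$. The following hold w.h.p.
\begin{enumerate}
\item[(N1)] $\|N_r-U_r(h)\|=O(\sqrt\ell/\sigma)$.
\item[(N2)] $\|N_r-\sigma^{-r}A_r\|_{\max}=O(\sigma^r/n)$, and the row sums of $\sigma^{-r}A_r$ are $O(\sigma^r)$.
\item[(N3)] $\|N_r\|_{\max}\le n^\delta(\sigma^{-r}+n^{-1/2})$.
\item[(N4)] $\|f(h)-(\int f\,d\mu)I\|_{\max}$ is $o(1)$, and is $n^{-\Omega(1)}$ if $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $j$, let $h^{(j)}$ be the entrywise $j$th power of $h$. For even $j$, let it be the diagonal matrix with entries $\sum_xh_{vx}^j$. Then $h^{(j)}N_{r-j}$ sums over walks whose first $j$ steps use a single edge and whose remainder $x_j,\dots,x_r$ is nonbacktracking. Let $G_j$ be the contribution of those that do not backtrack at $x_j$. The others contribute $G_{j+1}$, where $G_{r+1}=0$. Since $G_1=N_r$,
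\[N_r=\sum_{j=1}^r(-1)^{j-1}h^{(j)}N_{r-j}.\]
By (T1), w.h.p.\ all degrees are $O(\sigma^2)$ and $\|h^{(2)}-I\|=O(\sqrt\ell/\sigma)$. For $j\ge3$, the absolute row sums of $h^{(j)}$ are then $O(1/\sigma)$. Now (N1) follows by induction.

For numbers $z_j\in\{0,1\}$ we have $|\prod_j(z_j-q)-\prod_jz_j|\le q\sum_j\prod_{i\ne j}(z_i+q)$. Summing this over all walks from $u$ to $v$ gives $O(q\sigma^{2r-2})$. As $q\le2\sigma^2/n$, this and the degree bound prove (N2).

For (N3), fix an integer $t$ and expand $\E(N_r)_{uv}^{2t}$ over $2t$-tuples of walks. Suppose a tuple uses $e$ distinct edges and $y$ vertices outside $\{u,v\}$. Its contribution vanishes unless every edge is repeated, in which case $e\le tr$ and the contribution is at most $q^e\sigma^{-2tr}$. Starting from $\{u,v\}$, reveal the walks one at a time. Each new vertex is entered along a new edge. The last new edge of a walk cannot enter a new vertex, since the walk would have to leave that vertex along another new edge. Thus a walk with $e'\in[1,r]$ new edges has at most $e'-1$ new vertices, and so $y\le e-e/r$. Hence
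\[\E(N_r)_{uv}^{2t}\le C_{r,t}\max_{e\le tr}\ n^{-e/r}(\sigma^{-2r})^{t-e/r}\le C_{r,t}\max\{n^{-1},\sigma^{-2r}\}^t.\]
Markov's inequality with $t>2/\delta$ and a union bound give (N3).

By (N1), it suffices for (N4) to bound $\|N_r\|_{\max}$ for each fixed $r\ge1$. If $\beta>0$, use (N3). Suppose $\beta=0$. If $(A_r)_{uv}>(2r+2)^r$, we can choose three of the walks so that each contributes a new edge. By the count above, their union has at most $3r$ edges and fewer vertices than edges. The expected number of such subgraphs is $O((nq)^{3r}/n)=o(1)$. So w.h.p.\ $\|A_r\|_{\max}=O(1)$, and (N2) finishes the proof.
\end{proof}

The next lemma uses the decoupling method for random submatrices; compare \cite{Tro08}.

\begin{lemma}\label{lem:indep}
Fix $r\ge1$ and $c\in(0,1)$. If $B$ is independent of $H$ and $|B|\le n^{1-c}$ w.h.p., then $\|P_BU_r(h)P_B\|=o(1)$ w.h.p.
\end{lemma}

\begin{proof}
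The norm is monotone in $B$, and the law of $H$ is invariant under relabeling. We may therefore take $B$ to be $2n^{-c}$-random. Condition on a typical $H$, and let $M$ be $U_r(h)$ with its diagonal removed. By (N4) it suffices to treat $M$, and we have $\|M\|=O(1)$ and $\|M\|_{\max}\le\theta$ for some $n^{-c/4}\le\theta=o(1)$.

For a $\frac12$-random set $T$ we have $P_BMP_B=4\E_T[P_{B\cap T}MP_{B\setminus T}]$. Fix $T$ and put $x_v=P_{B\cap T}Me_v$. Then $\|x_v\|^2$ is a sum of independent terms bounded by $\theta^2$, with mean $O(n^{-c})$. By (T3), $\max_v\|x_v\|=O(\theta)$ with probability at least $1-n^{-2}$. Given $B\cap T$, the matrix $\sum_{v\in B\setminus T}x_vx_v^T$ is a sum of independent terms whose mean has norm $O(n^{-c})$. By (T3) again, its norm is $O(\theta^2)$ with probability $1-O(n^{-2})$. Hence $\E_B\|P_{B\cap T}MP_{B\setminus T}\|=O(\theta)$. Average over $T$ and apply Markov's inequality.
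\end{proof}

\subsection{The defects}
Fix $\eta>0$. For all $i,j$, including $i=j$, define
\[B_{ij}=\{v\in V_i:|w(v,j)|>\eta\rho\},\qquad B=\bigcup_{i,j}B_{ij}.\]

\begin{lemma}\label{lem:defects}
Suppose $\rho\gtrsim\tau$. There are constants $c\in(0,1/4)$ and $L$ such that $\PP[v\in B_{ij}]\le n^{-3c}$ and, w.h.p.,
\begin{enumerate}
\item if $k>\ell^2$, then $B_{ij}=\emptyset$ for all $i\ne j$;
\item each vertex lies in at most $L$ of the sets $B_{ij}$;
\item $\sum_{i,j}|B_{ij}|\le n^{1-2c}$, and $\max_i|B\cap V_i|=o(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variance of $w(v,j)$ is at most $a=O(\rho^2/\ell)$. Also $\rho\gtrsim\ell$, and $x\log(1+y/x)$ increases with $x$. So the exponent in (T1) is $\Omega(\ell)$, which gives $c$. If $k>\ell^2$ and $v\notin V_j$, the variance is $\sigma^2/k\le\rho^2/\ell^2$ and the exponent is $\Omega(\ell\log\ell)$. This proves (1).

For fixed $v$, the events $\{v\in B_{ij}\}$ are independent over $j$. This gives (2) for $k\le\ell^2$, and (1) gives it otherwise. The first part of (3) follows from (1) and Markov's inequality, and it implies the second when $k\le\ell^2$. When $k>\ell^2$, use (1), \eqref{eq:basic}, and $|B_{ii}|\eta^2\rho^2\le\|W_{ii}\one\|^2=o(m\tau^2)$.
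\end{proof}

The set $B$ depends on $W$, so Lemma~\ref{lem:indep} does not apply directly. We remove the dependence by moving the atypical rows of each block to random positions.

\begin{proposition}\label{prop:separated}
Suppose $\sigma\gtrsim\tau$, and fix $r\ge1$. Then $\|P_BU_r(W/\sigma)P_B\|=o(1)$ w.h.p.
\end{proposition}

\begin{proof}
We construct a centered $G(n,q)$ matrix $H$ and a set $B'$ independent of $H$ such that, w.h.p., $\|W-H\|=o(\tau)$, $B\subseteq B'$, and $|B'|\le n^{1-c}$. The claim then follows from Lemma~\ref{lem:indep}. The diagonal blocks of $H$ are obtained by resampling. If $k>\ell^2$, we keep the other blocks and take $B'=\bigcup_iB_{ii}$. Assume from now on that $k\le\ell^2$, and let $i\ne j$ below.

Take $n^{-c}$-random sets $C_{ij}\subseteq V_i$, independent of each other and of $W$. Let $T_{ij}$ be a uniform subset of $C_{ij}$ of size $|B_{ij}|$. If $C_{ij}$ is too small, which w.h.p.\ happens for no pair, choose $T_{ij}$ uniformly from $V_i$ instead. Given $W$, the sets $T_{ij}\subseteq V_i$ are independent and uniform of their sizes. By a fixed rule, choose a permutation matrix $O_{ij}$ that maps $B_{ij}$ onto $T_{ij}$ and fixes all points outside their union. Define
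\[H_{ij}=O_{ij}W_{ij}O_{ji}^T.\]

\textbf{Independence.} The law of each off-diagonal block is invariant under row and column permutations. Thus, given the families $(B_{ij})$ and $(T_{ij})$, the off-diagonal part of $H$ has the law of that of $W$ conditioned to have defect sets $(T_{ij})$. Given their sizes, the two families are independent and uniform. Hence $H$ has the required law, and given the sizes, $(B_{ij})$ is uniform and independent of $H$. Enlarge each $B_{ij}$ at random to a subset of $V_i$ of size $\lceil n^{1-2c}\rceil$, taking a fresh uniform set of this size if $B_{ij}$ is larger. The enlarged sets are jointly independent of $H$. Let $B'$ be their union together with $\bigcup_iB_{ii}$.

\textbf{The norm.} Call $(v,j)$ \emph{marked} if $v\in B_{ij}\cup C_{ij}$, and let $P_{ij}$ project onto $B_{ij}\cup C_{ij}$. A pair is marked with probability at most $2n^{-c}$. As in Lemma~\ref{lem:defects}, w.h.p.\ each vertex is in at most $L'=O(1)$ marked pairs. Let $\xi_{vj}$ be row $v$ of $W$ restricted to $V_j$, and put
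\[M_j=\sum_{v:\,(v,j)\text{ marked}}\xi_{vj}\xi_{vj}^T.\]
The terms for different $v\notin V_j$ are independent. W.h.p.\ all $\|\xi_{vj}\|^2$ are at most some $K=\Theta(a+\ell)$, so we may discard any term violating this bound. The mean of a term is invariant under permutations of $V_j$. Its eigenvalue on $\one^\perp$ is therefore at most $2n^{-c}K/(m-1)$. By Cauchy--Schwarz, its eigenvalue on $\one$ is at most $(2n^{-c}\,\E w(v,j)^4)^{1/2}/m=O(n^{-c/2}K/m)$. There are at most $\ell^2m$ terms, so (T3) gives $\zeta^2:=\max_j\|M_j\|=O(K)=o(\tau^2)$ w.h.p.

Put $F_{ij}=O_{ij}-I$. Then $\|F_{ij}\|\le2$, w.h.p.\ $F_{ij}=P_{ij}F_{ij}P_{ij}$, and
\[H_{ij}-W_{ij}=F_{ij}W_{ij}+W_{ij}F_{ji}^T+F_{ij}W_{ij}F_{ji}^T.\]
Let $x$ be a unit vector with blocks $x_i$. We have $\sum_{i\ne j}\|P_{ij}x_i\|^2\le L'$, and $\sum_{i}\|P_{ij}W_{ij}x_j\|^2\le\zeta^2\|x_j\|^2$ for each $j$. Also $\|P_{ij}W_{ij}\|\le\zeta$. By Cauchy--Schwarz,
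\[\Big|\sum_{i\ne j}x_i^T(H_{ij}-W_{ij})x_j\Big|\le4\sqrt{L'}\,\zeta+4L'\zeta=o(\tau).\qedhere\]
\end{proof}

\subsection{The smallest margins}

\begin{lemma}\label{lem:weak}
If $\Delta/\tau\to\infty$, then $\Lambda(\chi)/\ell\to\infty$. If instead $\Delta,\sigma=O(\tau)$, then $\Lambda(t\tau)/\ell$ converges uniformly on $t\ge0$ to a continuous function $\Lambda_\infty(t)$ that vanishes for $t\ge\lim\Delta/\tau$. In this case one of the following holds, where $t\ge0$ is any constant with $\Lambda_\infty(t)<1$.
\begin{enumerate}
\item[(W1)] We have $b=o(\ell)$ and $\sigma=O(\ell)$. W.h.p.\ there are two vertices in different communities, each with at most $t\tau$ neighbors in its own community.
\item[(W2)] We have $k=O(\ell)$. There is $N=n^{\Omega(1)}$ such that w.h.p., for all $i\ne j$, at least $N$ vertices $v\in V_i$ satisfy $e(v,V_i)-e(v,V_j)\le t\tau-1$.
\end{enumerate}
\end{lemma}

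\begin{proof}
Bennett's inequality is a bound on the Chernoff exponent, so $\Lambda(\chi)\ge\Lambda(\Delta/2)\gtrsim\min\{\Delta,\Delta^2/a\}$. This gives the first claim.

Now let $\Delta,\sigma=O(\tau)$. Then $a=O(b+\ell)$ and $kb\le2\sigma^2=O((b+\ell)\ell)$. So either $b=o(\ell)$ and $\sigma=O(\ell)$, or $b\gtrsim\ell$ and $k=O(\ell)$. By Taylor expansion, $\ell^{-1}\log\E\exp(-s\ell(X-X')/\tau)$ converges for each real $s$ to
\[\psi(s)=\begin{cases}a_0(e^{-s/\sqrt{1+a_0}}-1)+b_0(e^{s/\sqrt{1+a_0}}-1)&\text{if }a/\ell\to a_0<\infty,\ b/\ell\to b_0,\\ -s\lim(\Delta/\tau)+s^2\lim(1-q)&\text{if }a/\ell\to\infty.\end{cases}\]
Put $\Lambda_\infty(t)=\sup_{s\ge0}(-st-\psi(s))$. This function is convex, lower semicontinuous, and finite on $[0,\infty)$, so it is continuous there. If $b\gtrsim\ell$, it is finite and continuous on $\mathbb R$. Unless $t=b_0=0$, the concave function $-st-\psi(s)$ tends to $-\infty$ as $s\to\infty$, so the suprema converge. If $t=b_0=0$, convergence follows from
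\[\Lambda(0)=-2m\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)=(a_0+o(1))\ell.\]
Since $\Lambda$ is nonincreasing and vanishes on $[\Delta,\infty)$, the convergence is uniform.

As $\psi$ is finite and differentiable on $\mathbb R$, the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} shows that $(X-X')/\tau$ obeys a large deviation principle with speed $\ell$ and rate $\sup_{s\in\mathbb R}(-st-\psi(s))$. If $b\gtrsim\ell$, this gives $\PP[X-X'\le t\tau-1]\ge n^{-\Lambda_\infty(t)-o(1)}$. If $b=o(\ell)$, then $X$ alone has the same limit $\psi$, and $\PP[X\le t\tau]\ge n^{-\Lambda_\infty(t)-o(1)}$; for $t=0$, use $\PP[X=0]=(1-p)^m$.

The internal degree of a vertex is stochastically at most $X$. In case (W2), count the required vertices for a fixed pair $i\ne j$. In case (W1), split the communities into two groups with at least $n/3$ vertices each, and count the required vertices in a fixed group. Either count has mean $n^{\Omega(1)}$. Each edge affects at most two of the indicators being summed, so each nonconstant term of the orthogonal (Hoeffding) decomposition occurs in at most two of them. The variance is thus at most twice the mean. Chebyshev's inequality and a union bound over $O(\ell^2)$ counts finish the proof.
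\end{proof}

\section{Proof of Theorems~\ref{thm:large} and~\ref{thm:small}}\label{sec:main}

\subsection{Exactness above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
We first show that $\Delta\gtrsim\tau$ and that, for some constant $\eps'>0$, w.h.p.\ all margins are at least $\chi+\eps'\Delta$. If $\Delta/\tau\to\infty$, this follows from \eqref{eq:basic}. Otherwise Lemma~\ref{lem:weak} applies. Since $\Lambda_\infty(0)>0$, we have $\Delta\gtrsim\tau$. By continuity, $\Lambda(\chi+2\eps'\Delta)\ge(1+\eps/2)\ell$ for some $\eps'>0$, and so
\[\PP[X\le\chi+2\eps'\Delta]\le\PP[X-X'\le\chi+2\eps'\Delta]\le n^{-1-\eps/2}.\]
An internal degree is stochastically at least $X-1$. If $k\le\ell^2$, take a union bound over all margins. If $k>\ell^2$, then $b=o(\ell)$, and Lemma~\ref{lem:defects}(1), which holds for every $\eta$, shows that w.h.p.\ $e(v,V_j)=o(\Delta)$ for all $j$ and $v\notin V_j$. A union bound over the internal degrees then suffices.

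Define $B$ with a small constant $\eta$. Here $\rho=\Delta$, so margins outside $B$ are at least $(1-2\eta)\Delta$. If $\sigma\gtrsim\Delta$, then \eqref{eq:basic}, Lemma~\ref{lem:defects}, and Proposition~\ref{prop:separated} supply the remaining hypotheses of Theorem~\ref{thm:det}. If $\sigma=o(\Delta)$, then $\|W\|=o(\Delta)$. Lemma~\ref{lem:primal} with $D=2\eta\Delta I+(1-\eps')\Delta P_B$ and $\zeta=3\eta\Delta$ then gives $\ip A{Y-Y^*}\le(11\eta-\eps'+o(1))\Delta\tr Z<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
The hypotheses give $\sigma\ge n^{2\eps}$ and $k\ge\sqrt n$. Since $a\le\Delta+2\sigma^2/k$, we have $\tau=o(\rho)$. Let $H$ be $W$ with its diagonal blocks resampled. By \eqref{eq:basic} and Lemma~\ref{lem:primal} with $D=O(\tau)I$, w.h.p.\ every feasible $Y\ne Y^*$ satisfies
\begin{equation}\label{eq:gain}
\ip A{Y-Y^*}\le\sigma\ip hZ-(1-o(1))\Delta\tr Z.
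\end{equation}
Let $\mu_Z$ be the probability measure on the spectrum of $h$ defined by $\int f\,d\mu_Z=\ip{f(h)}Z/\tr Z$. For each fixed $r>R$, we combine (N1), (N3), and $\sum|Z_{uv}|\le8m\tr Z$ to get, uniformly in $Y$,
\[\Big|\int U_r\,d\mu_Z\Big|\le o(1)+8mn^{\eps/2}(\sigma^{-r}+n^{-1/2})=o(1).\]

Suppose a probability measure $\mu'$ on $[-2,2]$ has $\int U_r\,d\mu'=0$ for all $r>R$, and put $c_r=\int U_r\,d\mu'$. Then $\mu'$ has the same moments as $(1+\sum_{r=1}^Rc_rU_r)\mu$, so the two measures are equal. The polynomial is therefore nonnegative on $[-2,2]$, and the mean $c_1$ of $\mu'$ is at most $\kappa_R$. By weak compactness, there is $\delta>0$ such that every probability measure on $[-2-\delta,2+\delta]$ with $|\int U_r|\le\delta$ for $R<r\le1/\delta$ has mean at most $\kappa_R+\eps/2$. Hence $\ip hZ\le(\kappa_R+\eps/2)\tr Z$, and the right side of \eqref{eq:gain} is negative.
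\end{proof}

\subsection{A necessary condition}
The converse to Lemma~\ref{lem:primal} holds for test matrices that are almost entrywise nonnegative.

\begin{lemma}\label{lem:dual}
Suppose that $m\ge3$, that $Y^*$ is optimal, and that $K$ bounds $\Delta$, $\|W\|$, and every $|w(v,j)|$. Then there are numbers $d_v=O(K)$ and $\nu_1,\dots,\nu_k$ such that
\begin{equation}\label{eq:d}
d_v\le\mar(v,j)+\nu_j-\nu_i\qquad(v\in V_i,\ j\ne i)
\end{equation}
and the following holds. If $Z\succeq0$ and $y_v\ge0$ satisfy $Z_{uv}\ge-y_u-y_v$ for all $u\ne v$, then
\begin{equation}\label{eq:test}
\ip WZ\le\sum_vd_vZ_{vv}+O(K)\Big(k\sum_vy_v+\frac{\|Z\one\|_1}m\Big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $(1-s)I+sJ$ with $s=(m-1)/(n-1)$ is strictly feasible. On the feasible set, the objective differs from $\ip{W+\Delta\Pi}Y$ by a constant. By duality, there are vectors $d,\lambda$ and a symmetric, entrywise nonnegative matrix $\Gamma$, vanishing on the diagonal blocks, such that
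\[M=\diag(d)+(\lambda\one^T+\one\lambda^T)/m-W-\Delta\Pi-\Gamma\succeq0,\qquad MY^*=0.\]
Let $\nu_i$ and $\bar d_i$ be the averages of $\lambda$ and $d$ over $V_i$, and write $\Gamma(v,j)=(\Gamma\one_{V_j})_v\ge0$. For $v\in V_i$ and $j\ne i$, the equation $MY^*=0$ reads
\begin{equation}\label{eq:kkt}
d_v+\lambda_v+\nu_i=\Delta+w(v,i),\qquad\lambda_v+\nu_j=w(v,j)+\Gamma(v,j).
\end{equation}
Subtracting gives $d_v+\Gamma(v,j)=\mar(v,j)+\nu_j-\nu_i$, and hence \eqref{eq:d}.

Testing $M$ on $Qe_v$ gives $(1-2/m)d_v+\bar d_i/m\ge-K$, and averaging this gives $\bar d_i\ge-2K$. Averaging \eqref{eq:kkt} over $V_i$ now yields $\nu_i\le2K$ and $\nu_i+\nu_j\ge-K$. So all $\nu_i$ and $\bar d_i$ are $O(K)$, and $d_v\ge-O(K)$. It follows that $d_v$, $\Gamma(v,j)$, and $\lambda_v$ are all $O(K)$. Finally, \eqref{eq:test} follows from $\ip MZ\ge0$, $\ip\Pi Z\ge0$, and $-\ip\Gamma Z\le2\sum_vy_v\sum_j\Gamma(v,j)$.
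\end{proof}

In the next two propositions we have $\sigma\gtrsim\tau$ and $\Delta=O(\sigma)$. Then $k\gtrsim\ell$, because $\sigma^2\le ka$. We suppose for contradiction that $Y^*$ is optimal with probability bounded away from zero, and intersect this event with finitely many events that hold w.h.p. By \eqref{eq:basic}, Lemma~\ref{lem:dual} applies with $K=O(\sigma)$.

Fix $\eta>0$ and take $L$ from Lemma~\ref{lem:defects}. Let $B_0=\bigcup_iB_{ii}$, and let $\mathcal E$ be the union of $B_0$ and the $L+1$ communities with the smallest $\nu_j$. For $v\in V_i\setminus\mathcal E$, one of these communities $V_j$ has $v\notin B_{ij}$. Thus, by \eqref{eq:d},
\begin{equation}\label{eq:core}
|\mathcal E|=o(n),\qquad d_v\le\Delta+2\eta\rho\quad\text{for all }v\notin\mathcal E.
\end{equation}

\subsection{Failure in the bulk}

\begin{lemma}\label{lem:extremal}
The maximum in \eqref{eq:kappa} is attained with all $c_r\ge0$, and $\kappa_R$ has the value stated in the introduction.
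\end{lemma}

\begin{proof}
The number $\kappa_R$ is the largest mean of a probability measure $f\mu$ with $\deg f\le R$. Write $R=2t+e$ with $e\in\{0,1\}$. By the Markov--Luk\'acs theorem \cite[Theorem~1.21.1]{Sze}, a polynomial of degree at most $R$ that is nonnegative on $[-2,2]$ equals $(2+x)^es_1^2+(2-x)(2+x)^{1-e}s_2^2$, where both terms have degree at most $R$. Replacing $2-x$ by $2+x$ in the second term increases its normalized mean, because $(2+x)/(2-x)$ is increasing. We may therefore restrict to $f=(2+x)^es^2$ with $\deg s\le t$.

It follows that $\kappa_R$ is the largest zero of the orthogonal polynomial of degree $t+1$ for $(2+x)^e\mu$. This polynomial is $U_{t+1}$ if $e=0$, and $((t+2)U_{t+2}+(t+3)U_{t+1})/(x+2)$ if $e=1$.

The quadratic form $s\mapsto\int(x-\kappa_R)(2+x)^es^2\,d\mu$ is nonpositive and vanishes exactly at multiples of optimizers. Since $\kappa_R\le2$, its off-diagonal entries in the basis $U_0,\dots,U_t$ are nonnegative. An optimal $s$ thus stays optimal when its coefficients are replaced by their absolute values. The product formula for $U_iU_j$ then gives $c_r\ge0$.
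\end{proof}

\begin{proposition}\label{prop:bulk}
Fix $R\ge1$. Suppose that $\sigma\gtrsim\tau$ and $\lim\Delta/\sigma<\kappa_R$, and that $\sigma^R=o(m)$ or $m\ge n^{1/2+\eps}$. Then w.h.p.\ $Y^*$ is not optimal.
\end{proposition}

\begin{proof}
Let $H$ be $W$ with its diagonal blocks resampled, and take $c_r\ge0$ from Lemma~\ref{lem:extremal}. By (N1) and $\|h\|\le2+o(1)$, there is $\delta_n\to0$ such that
\[Z=(1+\delta_n)I+\sum_{r=1}^Rc_rN_r\succeq0.\]
By (N1) and (N4), $Z_{vv}=1+o(1)$ for all $v$, and $\ip WZ=(\kappa_R+o(1))\sigma n$. Also $\|Z\one\|_1\le n\|Z\|=O(n)$.

We claim that all entries of $Z$ are at least $-o(1/k)$. If $\sigma^R=o(m)$, this follows from (N2). If $m\ge n^{1/2+\eps}$, use (N2) for those $r$ with $\sigma^r\le\sqrt n$, and (N3) for the others. We may thus take every $y_v=o(1/k)$ in \eqref{eq:test}. With \eqref{eq:core}, this gives $\kappa_R\sigma\le\Delta+2\eta\rho+o(\sigma)$, a contradiction for small $\eta$.
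\end{proof}

\subsection{Failure at the defects}

\begin{proposition}\label{prop:local}
Suppose that $\sigma\gtrsim\tau$, $\lim\Delta/\sigma\ge2$, and $\Lambda(\chi)\le(1-\eps)\ell$. Then w.h.p.\ $Y^*$ is not optimal.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weak}, $\Delta=O(\tau)$, so $\Delta$, $\sigma$, $\tau$, and $\chi$ all have the same order. Let $g_0=\lim\chi/\sigma\in(0,1]$, so that $\lim\Delta/\sigma=g_0+1/g_0$. By continuity, we can fix $0<t<\lim\chi/\tau$ with $\Lambda_\infty(t)<1$.

\textbf{Step 1: choosing the defects.} In case (W1), let $S$ consist of two vertices as in that statement, chosen using only the internal edges. In case (W2), choose for each $i$ a uniform set of $N$ vertices of $V_i$ among those given by (W2) for $j=i+1\pmod k$, and let $S$ be the union. By symmetry, given that this is possible, the $k$ sets are independent uniform $N$-subsets of the communities. In both cases the terms $\nu_j-\nu_i$ cancel when we sum \eqref{eq:d} over $S$, so
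\begin{equation}\label{eq:dS}
\sum_{v\in S}d_v\le(t\tau+1)|S|.
\end{equation}
Let $H$ be obtained by resampling the diagonal blocks of $W$ and, in case (W2), the blocks $W_{i,i\pm1}$. Then $H$ is independent of $(S,B_0)$, and $\|W-H\|=o(\sigma)$.

\textbf{Step 2: the test matrix.} Fix $g\in(0,g_0)$ and an integer $T$. Put $f=\sum_{r=0}^Tg^rU_r$ and $\alpha=\sum_{r=1}^Tg^{2r}$. With $\sigma=n^{\beta+o(1)}$, define
\[\Phi=\sum_{\substack{0\le r\le T\\ r\beta<1/2}}g^r\sigma^{-r}A_r,\qquad\Psi=\sum_{\substack{0\le r\le T\\ r\beta\ge1/2}}g^rN_r,\qquad\phi_v=(\Phi+\Psi)e_v,\qquad Z=\sum_{v\in S}\phi_v\phi_v^T.\]
By (N1) and (N2), $\|\phi_v-f(h)e_v\|=o(1)$ uniformly in $v$. Since $\int xf^2\,d\mu=2\alpha/g$, (N4) gives
\begin{equation}\label{eq:WZ}
\ip WZ=(2\alpha/g+o(1))\sigma|S|.
\end{equation}

Let $z_v$ be $f(h)e_v$ with coordinate $v$ set to zero. By (N4), we have $\|\phi_v-e_v-z_v\|=o(1)$, $\|z_v\|^2=\alpha+o(1)$, and $\|z_v\|_\infty=o(1)$ for all $v$. These bounds hold on an event that depends only on $H$ and is invariant under relabeling. On this event, given $(S,B_0)$, the coordinates of $z_v$ other than $v$ are exchangeable. Hence
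\[\E\|P_{B_0}z_v\|^2=O(|B_0|/n),\qquad\E\sum_j\|P_{V_j}z_v\|^4=o(1)+O(1/k).\]
Whichever communities belong to $\mathcal E$, we have
\[\|P_{\mathcal E}z_v\|^2\le\|P_{B_0}z_v\|^2+(L+1)\Big(\sum_j\|P_{V_j}z_v\|^4\Big)^{1/2}.\]
So Markov's inequality gives $\sum_{v\in S}\|P_{\mathcal E}z_v\|^2=o(|S|)$ w.h.p. By \eqref{eq:core}, \eqref{eq:dS}, and $d_u=O(\sigma)$,
\begin{equation}\label{eq:dZ}
\sum_ud_uZ_{uu}\le\big(t\tau+\alpha(\Delta+2\eta\rho)+o(\sigma)\big)|S|.
\end{equation}

\textbf{Step 3: the error term.} We show that the bracket in \eqref{eq:test} can be made $o(|S|)$. In case (W1), $\beta=0$ and $\Psi=0$. Then $Z$ is entrywise nonnegative and $\|Z\one\|_1\le n^{o(1)}$ by (N2), so $y=0$ suffices.

In case (W2), $k=O(\ell)$ and $|S|=n^{\Omega(1)}$. By (N2), the row sums of the nonnegative matrix $\Phi$ are at most $n^{1/2-c'}$ for a constant $c'>0$. Also $\|\Psi\|=O(1)$ and $\|\phi_v\|_1=O(\sqrt n)$. Therefore
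\[\|Z\one\|_1\le\sum_{v\in S}\|\phi_v\|_1|\ip{\phi_v}\one|=O\big(n^{1-c'}|S|+n\sqrt{|S|}\big)=o(m|S|).\]
By (N3), $\|\Psi\|_{\max}\le\theta:=n^{-1/2+\delta}$, where the constant $\delta>0$ is as small as we wish. For $u\ne u'$,
\[Z_{uu'}\ge-\theta\sum_{v\in S}(\Phi_{uv}+\Phi_{u'v})+\sum_{v\in S}\Psi_{uv}\Psi_{u'v}.\]
The last sum vanishes unless $\beta>0$. Given $H$, its mean is $(\Psi^2)_{uu'}|S|/n$, which by (N1) and (N4) is at most $|S|n^{-1-\Omega(1)}$ in absolute value. Hoeffding's bound on the moment generating function holds for sampling without replacement \cite[Section~6]{Hoe}. Applying it in each community shows that w.h.p., for all $u,u'$, the sum is within $O(\theta^2\sqrt{|S|\ell})\le|S|n^{-1-\Omega(1)}$ of its mean. We may therefore take $y_u=\theta\sum_{v\in S}\Phi_{uv}+|S|n^{-1-\Omega(1)}$, and then
\[k\sum_uy_u\le k|S|\big(n^{\delta-c'}+n^{-\Omega(1)}\big)=o(|S|).\]

\textbf{Step 4: conclusion.} Insert \eqref{eq:WZ} and \eqref{eq:dZ} into \eqref{eq:test}. Letting $n\to\infty$, then $\eta\to0$, and then $T\to\infty$, we obtain
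\[t\lim\frac\tau\sigma\ge\Big(\frac2g-g_0-\frac1{g_0}\Big)\frac{g^2}{1-g^2}.\]
As $g\uparrow g_0$, the right side tends to $g_0$, also when $g_0=1$. Hence $t\ge\lim\chi/\tau$, contrary to the choice of $t$.
\end{proof}

\subsection{Failure below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
As in part (a), $\tau=o(\rho)$, and now $\rho\le2\sigma$. Since $\sigma^R=o(m)$, Proposition~\ref{prop:bulk} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(b)]
There are two cases.

\textbf{Case 1:} $\sigma\gtrsim\tau$. If $\lim\Delta/\sigma<2$, choose $R$ with $\kappa_R$ above this limit and apply Proposition~\ref{prop:bulk}. Otherwise the hypothesis $\Lambda(\chi)\le(1-\eps)\ell$ must hold, and Proposition~\ref{prop:local} applies.

\textbf{Case 2:} $\sigma=o(\tau)$. Then $\chi=o(\tau)$. By Lemma~\ref{lem:weak}, either hypothesis implies $\Delta=O(\tau)$ and $\Lambda_\infty(0)<1$. Apply that lemma with $t=0$. In case (W1), exchange the two vertices it provides. In case (W2), exchange a vertex provided for $(i,j)=(1,2)$ with one provided for $(2,1)$. The new partition has at least as many internal edges as the planted one, so $Y^*$ is not the unique optimum.
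\end{proof}

\begin{remark}
For completeness, suppose that $n^\eps\le m\le n^{-\eps}\sigma$ and $p\le1-\eps$. W.h.p.\ every degree is $(1+O(\sqrt\ell/\sigma))D$, where $D=\Theta(\sigma^2)$ is the expected degree. Put $s=(1-\eps/2)m/D$ and solve $(n-2)x_v+\sum_ux_u=m-1-s\deg v$. The solution satisfies $x_v=(1+O(\sqrt\ell/\sigma))\bar x$ for some $0<\bar x=\Theta(m/n)$. Consider
\[Y=I+sA+x\one^T+\one x^T-2\diag(x).\]
It has nonnegative entries, unit diagonal, and row sums $m$. It is positive semidefinite, because $sA\succeq s(W-I)\succeq-O(m/\sigma)I$ and $x\one^T+\one x^T\succeq-O(m\ell/\sigma^2)I$. Since $\ip AY\ge(1-\eps/2-o(1))mn>\ip A{Y^*}$ w.h.p., the relaxation is not exact.
\end{remark}

\end{document}
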